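# Freeness of coconvex root arrangements is decided in rank four: a short proof without computer search

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slofstra proved that the arrangement of a coconvex set of positive roots is free if and only if its localizations of rank at most four are free. His proof relies on exhaustive computer searches, on the freeness of ideal arrangements, and on a classification theorem of Edelman and Reiner. We give a short proof that uses none of these. It also describes the obstructions to freeness explicitly in types A, B, C, D and E.

## 1. Introduction

Let $R$ be a finite reduced crystallographic root system spanning a Euclidean space $V$, with positive roots $R^+$. A set $\Gamma\subseteq R$ is *closed* if $a,b\in\Gamma$ and $a+b\in R$ imply $a+b\in\Gamma$. A set $S\subseteq R^+$ is *coconvex* if $R^+\setminus S$ is closed. Inversion sets of Weyl group elements and lower order ideals are examples.

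Let $\mathcal A(S)$ be the arrangement of the hyperplanes $\ker\beta\subset V^*$ for $\beta\in S$. Call an arrangement *$k$-free* if all its localizations of rank at most $k$ are free.

**Theorem 1** (Slofstra [Sl, Theorem 2.1 and Corollary 2.3]). *Let $S\subseteq R^+$ be coconvex. Then $\mathcal A(S)$ is free if and only if it is $4$-free. If $R$ has no factor of type $D$, $E$ or $F$, then $3$-freeness suffices. Consequently every minimal non-free coconvex pattern lies in $A_3$, $B_3$, $C_3$, $D_4$ or $F_4$.*

Here $(S,R)$ is a *minimal non-free pattern* if $\mathcal A(S)$ is not free but $\mathcal A(S\cap U)$ is free for every proper subspace $U\subset V$.

### Previous work

The only earlier proof I know is Slofstra's. It simplifies $S$ by Peterson translation and transfers freeness by a criterion of Abe and Yoshinaga [AY]. It also needs:

- computer verification of the properties of translation in rank at most three, and of the exceptional cases in $C_3$;
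- computer verification of the theorem itself for all coconvex sets in $A_4$, $B_4$, $C_4$ and $D_5$;
- the freeness of ideal arrangements [ST, ABCHT];
- in type $C$, where translation can destroy freeness, an analysis of the sets at which the process stops, followed by the Edelman–Reiner classification of free arrangements between $A_{n-1}$ and $B_n$ [ER].

Later work [STT, TT] classifies other special families of free subarrangements of $B_n$.

### What is new

The proof below removes all four of these ingredients and quotes no result of [Sl]. It has three parts.

1. **A chain lemma (§3).** Suppose one free arrangement is obtained from another by adding hyperplanes one at a time. If all the intermediate arrangements are $3$-free, then they are all free. This lets us dispense with both the ideal theorem and the Edelman–Reiner theorem.
2. **Types A, D, E (§4).** $\mathcal A(S)$ is free if and only if $R^+\setminus S$ has no *bad cube*. These are cubes of roots of dimension two or three. They span spaces of dimension three or four, which explains the bound in Theorem 1.
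3. **Types B, C (§5).** $\mathcal A(S)$ is free if and only if $R^+\setminus S$ satisfies a threshold condition. The two types are treated together, without translation.

In §4 I keep Slofstra's idea of comparing a set with its Peterson translate through their common Ziegler restriction. Other borrowed ideas are credited where they occur. I do not rederive his tables of individual patterns or his rule for the exponents, which are not part of Theorem 1.

## 2. Conventions and standard facts

We identify a hyperplane with its defining form. Thus an arrangement $\mathcal A$ is a finite set of nonzero vectors of $V$, taken up to scalars, and its localizations are the sets $\mathcal A\cap U$ for subspaces $U\subseteq V$. Put $P=\operatorname{Sym}(V\otimes\mathbb C)$. The arrangement is *free* if the graded reflexive $P$-module
$$D(\mathcal A)=\{\theta\in\operatorname{Der}P:\ \theta(\beta)\in\beta P\text{ for all }\beta\in\mathcal A\}$$
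is free. For $\Gamma\subseteq R$, let $\mathcal A[\Gamma]$ be the arrangement of the roots outside $\Gamma\cup-\Gamma$. Then $\mathcal A(S)=\mathcal A[R^+\setminus S]$.

We use the following classical facts.

**(F1)** Localizations of free arrangements, arrangements of rank at most two, and Coxeter arrangements are free. A product is free if and only if its factors are. See [OT, Chapters 4 and 6].

**(F2)** Let $\mathcal A$ be free of rank $\ell$. Suppose it has $N$ elements, no four of them in a plane, and $T$ linearly dependent triples. By Terao's factorization theorem [OT, Theorem 4.137], its nonzero exponents $d_1=1,d_2,\dots,d_\ell$ satisfy $\sum d_i=N$ and $\sum_{i<j}d_id_j=\binom N2-T$. Hence $T=\sum\binom{d_i}2$, and convexity gives these bounds:

| $(\ell,N)$ | $(3,4)$ | $(3,5)$ | $(3,6)$ | $(3,7)$ | $(4,5)$ | $(4,9)$ |
|---|---|---|---|---|---|---|
| $T\ge$ | 1 | 2 | 4 | 6 | 1 | 7 |

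**(F3)** Let $U\subset V$ have codimension one, with $\mathcal A\cap U$ free. If any two elements of $\mathcal A\setminus U$ have a linear combination in $\mathcal A\cap U$, then $\mathcal A$ is free. To see this, add the elements of $\mathcal A\setminus U$ one at a time. Each restriction is a copy of $\mathcal A\cap U$, so the addition theorem [OT, Theorem 4.51] applies.

**(F4)** A subarrangement of $A_3=D_3$ corresponds to a graph on four vertices, and is free unless that graph is a $4$-cycle. This follows from (F3). Thus, if $\Gamma\subseteq A_3$ and $\Gamma\cap-\Gamma=\emptyset$, then $\mathcal A[\Gamma]$ is free unless $\Gamma=\{e_1-e_2,\ e_3-e_4\}$ up to renumbering.

Also, $D_3$ together with any $k$ of $e_1,e_2,e_3$ is free with exponents $(1,3,2+k)$. This follows from the addition theorem, since each restriction has exponents $(1,3)$.

**(F5)** The *Ziegler restriction* of $\mathcal A$ at $\alpha\in\mathcal A$ is the multiarrangement formed by the images of the other elements in $V/\mathbb R\alpha$. If $\mathcal A$ is free, so is its Ziegler restriction [Z]. Conversely, suppose $\dim V\ge4$, the Ziegler restriction is free, and $\mathcal A\cap U$ is free for every proper subspace $U$. Then $\mathcal A$ is free [Y, Theorem 2.2].

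## 3. The chain lemma

**Lemma 2.** *Let $\mathcal A_0\subset\dots\subset\mathcal A_m$ be $3$-free arrangements with $\mathcal A_i=\mathcal A_{i-1}\sqcup\{\alpha_i\}$. If $\mathcal A_0$ and $\mathcal A_m$ are free, then every $\mathcal A_i$ is free.*

The descending half of the proof is a form of Abe's surjection theorem [A, Theorem 3.2], as used by Abe and Faenzi [AF, Theorem 3.1]. We prove it directly.

*Proof.* Put $M_i=D(\mathcal A_{i-1})/D(\mathcal A_i)$. We claim that
$$\operatorname{pd}D(\mathcal A_i)\le1\quad\Longrightarrow\quad M_i\cong P/\alpha_iP. \tag{1}$$

The map $\theta\mapsto\theta(\alpha_i)$ identifies $M_i$ with a nonzero ideal of the polynomial ring $\bar P=P/\alpha_iP$. Dividing by the greatest common divisor, we get $M_i\cong J$, where the ideal $J$ lies in no height-one prime of $\bar P$. Suppose $J\ne\bar P$, and let $\mathfrak p\subset P$ be a minimal prime of $\bar P/J$. Its height $c$ is at least $3$.

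We have $\operatorname{depth}D(\mathcal A_i)_{\mathfrak p}\ge3$. For $c\ge4$ this follows from the Auslander–Buchsbaum formula. For $c=3$ it holds because $D(\mathcal A_i)_{\mathfrak p}=D(\mathcal A_i\cap\mathfrak p)_{\mathfrak p}$ is free, by $3$-freeness. Also $\operatorname{depth}D(\mathcal A_{i-1})_{\mathfrak p}\ge2$, by reflexivity. The depth lemma gives $\operatorname{depth}J_{\mathfrak p}\ge2$, and then $\operatorname{depth}(\bar P/J)_{\mathfrak p}\ge1$. This is impossible for a nonzero module of finite length, so (1) holds.

Now use the exact sequences
$$0\to D(\mathcal A_i)\to D(\mathcal A_{i-1})\to M_i\to0.$$
Descending from $i=m$ and applying (1), we get $\operatorname{pd}M_i=1$ and $\operatorname{pd}D(\mathcal A_{i-1})\le1$ for every $i$. Ascending from $i=1$, each $D(\mathcal A_i)$ is the kernel of a surjection from a free module onto a module of projective dimension one. It is therefore projective, and being graded, it is free. ∎

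## 4. Types A, D and E

In this section $R$ is simply laced, possibly reducible, and $(\beta,\beta)=2$ for every root $\beta$.

Let $k\in\{2,3\}$. Let $\alpha_1,\dots,\alpha_k$ be pairwise orthogonal roots, and let $a$ be a root with $(a,\alpha_i)=-1$ for all $i$. We call
$$Q=\Big\{a+\sum_{i\in I}\alpha_i:\ I\subseteq\{1,\dots,k\}\Big\}$$
a *cube*, and also a *square* if $k=2$. Its vertices are roots, since they arise from $a$ by reflections. Two vertices that are $j$ edges apart have inner product $2-j$.

The cube is *bad* for $\Gamma\subseteq R$ if $Q\cap\Gamma$ or $Q\setminus\Gamma$ consists of exactly two opposite vertices. Excluding bad cubes is a version of Lawrence's asymmetry condition for lopsided sets [L]. Looking at the edges through the two exceptional vertices gives:

> **(2)** If $Q$ is bad for $\Gamma$ and $\beta\in\{\pm\alpha_1,\dots,\pm\alpha_k\}$, then some $x\in Q\cap\Gamma$ has $x+\beta\in Q\setminus\Gamma$.

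**Lemma 3.** *Let $\Gamma$ be closed, and let $Q$ be a bad cube of dimension $k$ with linear span $U$. Then $\mathcal A[\Gamma]\cap U$ has rank $k+1$ and is not free.*

*Proof.* The roots $a,\alpha_1,\dots,\alpha_k$ form a base of a system of type $A_3$ or $D_4$. This system is all of $R\cap U$, because no simply laced system of the same rank is larger. Up to sign, its roots are the $\alpha_i$, the vertices of $Q$, and, if $k=3$, the common sum of the pairs of opposite vertices. This sum lies in $\Gamma$, because $\Gamma$ contains such a pair.

By (2) and closedness, $\pm\alpha_i\notin\Gamma$. Every $x\in Q\setminus\Gamma$ has a neighbour $y\in Q\cap\Gamma$, and $y-x=\pm\alpha_i\notin\Gamma$ forces $-x\notin\Gamma$. Therefore
$$\mathcal A[\Gamma]\cap U=\{\alpha_1,\dots,\alpha_k\}\cup(Q\setminus\Gamma).$$
Its dependent triples correspond to the edges of $Q$ with both ends outside $\Gamma$. So $(\ell,N,T)$ is $(3,4,0)$, $(4,5,0)$ or $(4,9,6)$. Each violates (F2). ∎

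For the converse, let $\Gamma\subseteq R^+$ be closed and let $\alpha\notin\Gamma$ be a simple root. Let $s$ be its reflection, and write $h(x)=(x,\alpha)$. Put
$$\Gamma_\pm=\{x\in\Gamma:\ h(x)=\pm1,\ sx\notin\Gamma\},\qquad \Gamma'=(\Gamma\setminus\Gamma_-)\cup s\Gamma_-\ \subseteq\ R^+\setminus\{\alpha\}.$$
On complements, $\Gamma\mapsto\Gamma'$ is Peterson translation by $\alpha$. The definition can be restated as follows:

> **(3)** $\Gamma'$ agrees with $\Gamma\cup s\Gamma$ where $h\ge0$, and with $\Gamma\cap s\Gamma$ where $h\le0$.

**Lemma 4.** *The set $\Gamma'$ is closed. If $\Gamma$ has no bad cube, neither has $\Gamma'$.*

*Proof.* Let $x,y\in\Gamma'$ with $x+y\in R$. Since $\alpha$ is simple, $x+y\ne\alpha$, so $h(x+y)\le1$. We may thus assume $h(y)\le0$, so that $y\in\Gamma\cap s\Gamma$. If $h(x)\le0$, then $x+y\in\Gamma\cap s\Gamma$. If $h(x)>0$, then $x+y\in\Gamma\cup s\Gamma$ and $h(x+y)\ge0$. In both cases $x+y\in\Gamma'$ by (3).

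Now suppose that $\Gamma$, and hence $s\Gamma$, has no bad cube. Let $a\in\Gamma_+$ and $b\in\Gamma_-$. Since $a\ne-b$ and $a\ne b+\alpha$, we have
$$-1\le(a,b)=(a,b+\alpha)-1\le0.$$
If $(a,b)=0$, then $\{b,\ b+\alpha,\ a-\alpha,\ a\}$ is a bad square. So $(a,b)=-1$.

Consider the symmetric differences
$$Y=\Gamma'\,\triangle\,\Gamma=\Gamma_-\cup s\Gamma_-,\qquad Z=\Gamma'\,\triangle\,s\Gamma=\Gamma_+\cup s\Gamma_+.$$
On $Y\cup Z$, the function $h$ equals $1$ inside $\Gamma'$ and $-1$ outside $\Gamma'$. From $(a,b)=-1$ we obtain:

> **(4)** For $y\in Y$ and $z\in Z$, we have $(y,z)=0$ if both or neither lie in $\Gamma'$, and $(y,z)=-1$ otherwise.

Suppose a cube $Q$ is bad for $\Gamma'$. It is not bad for $\Gamma$ or for $s\Gamma$, so it meets both $Y$ and $Z$. By (4), no vertex in $Y$ is equal or adjacent to a vertex in $Z$.

*Step 1: $Q$ has opposite vertices $y\in Y$ and $z\in Z$.* This is now clear for a square. For $k=3$, let $v,w$ be the two exceptional vertices. The other six form a hexagon.

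We claim that $Y$ contains $v$, or $w$, or both ends of an edge of the hexagon. Suppose $v,w\notin Y$. Then $\{v,w\}\cup(Q\cap Y)$ equals $Q\cap\Gamma$ or $Q\setminus\Gamma$. Take $y\in Q\cap Y$, say adjacent to $v$. Then $y$ and $w$ are opposite on a square face whose other two vertices are the neighbours of $y$ in the hexagon. That face is not bad for $\Gamma$, so one of these neighbours lies in $Y$. This proves the claim, and the same argument applies to $Z$.

Every edge of the hexagon has one end adjacent to $v$ and the other adjacent to $w$. Since $Y$ and $Z$ are disjoint and non-adjacent, either they contain one each of $v,w$, or they contain opposite edges of the hexagon. Step 1 follows.

*Step 2: a contradiction.* Since $Q$ is bad for $\Gamma'$, both or neither of $y,z$ lie in $\Gamma'$. So $h(y)=h(z)=\pm1$, and $(y,z)=0$ by (4). Thus $Q$ is a square. Its other two vertices $m,n$ are adjacent to both $y$ and $z$, so they lie outside $Y\cup Z$. Since $m+n=y+z$, there are two cases.

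- *$h$ is constant on $Q$.* Then $Q\cup sQ$ is a three-dimensional cube. On $Q$, the set $\Gamma$ differs from $\Gamma'$ only at $y$, and $s\Gamma$ differs from $\Gamma'$ only at $z$. Hence membership in $\Gamma$ separates the opposite vertices $z,sy$ from the other six. This cube is bad for $\Gamma$, a contradiction.
- *One of $m,n$ equals $\pm\alpha$, say $m$.* Then $m,n\notin\Gamma'$ and $y,z\in\Gamma'$. Hence $m=\alpha$, $y-\alpha\in\Gamma_-$ and $z\in\Gamma_+$. By closedness $n=(y-\alpha)+z\in\Gamma$, so $n\in Y$, a contradiction. ∎

**Proposition 5.** *If $\Gamma\subseteq R^+$ is closed and has no bad cube, then $\mathcal A[\Gamma]$ is free.*

*Proof.* First, $\mathcal A[\Gamma]$ is $3$-free. Indeed, a rank-three system $R\cap U$ is either reducible, so that (F1) applies, or of type $A_3$. In the latter case the exception in (F4) has the bad square $\{e_i-e_j:\ i=1,3,\ j=2,4\}$.

We may therefore assume $\dim V\ge4$. We use induction on $\dim V$, and then on the sum of the heights of the roots in $R^+\setminus\Gamma$. The hypotheses pass to $\Gamma\cap U$, so $\mathcal A[\Gamma]\cap U$ is free for every proper subspace $U$.

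Suppose $\Gamma$ is an upper set of the root poset. It lies on a chain of upper sets from $R^+$ to $\emptyset$ that removes one root at a time. An upper set is closed, and it has no bad cube by (2) with $\beta$ positive. So the corresponding arrangements are $3$-free. They run from the empty arrangement to the Coxeter arrangement, and Lemma 2 applies.

Otherwise there are $b\in\Gamma$ and a simple root $\alpha$ with $b+\alpha\in R^+\setminus\Gamma$. Then $\alpha\notin\Gamma$ and $\Gamma_-\ne\emptyset$. The arrangement $\mathcal A[\Gamma']$ arises from $\mathcal A[\Gamma]$ by replacing $x+\alpha$ with $x$ for each $x\in\Gamma_-$. It is free by Lemma 4 and induction. Both arrangements contain $\alpha$ and have the same Ziegler restriction there. By (F5), $\mathcal A[\Gamma]$ is free. ∎

## 5. Types B and C

Let $R=B_n$, let $\Sigma=\{\pm e_1,\dots,\pm e_n\}$ be its set of short roots, and put $\Sigma_0=\Sigma\cup\{0\}$. The roots are the sums $x+u$ with $x\in\Sigma$, $u\in\Sigma_0$ and $u\perp x$. We identify $C_n$ with $B_n$ by rescaling $2x$ to $x$, which changes no arrangement.

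A closed set $\Gamma$ of positive roots of either type satisfies $\Gamma\cap-\Gamma=\emptyset$ and the following condition:

> **(W)** If $a,b\in\Gamma$ and $(a,b)<0$, then $a+b\in\Gamma$. If moreover $b\in\Sigma$, then $a+2b\in\Gamma$.

For $b\in\Sigma$, use the successive sums $a+b$ and $(a+b)+b$ in type $B$. In type $C$, use $a+2b$ and $a+(a+2b)=2(a+b)$. These two properties of $\Gamma$ are all we use, and they are invariant under signed permutations of the coordinates.

A *switch* of $\Gamma$ consists of $x,y\in\Sigma$ and $u,v\in\Sigma_0$ such that
$$x+u,\ y+v\in\Gamma,\qquad y+u,\ x+v\in R\setminus\Gamma.$$

**Lemma 6.** *Suppose $\Gamma\cap-\Gamma=\emptyset$, (W) holds, and $\mathcal A=\mathcal A[\Gamma]$ is $3$-free. Then $\Gamma$ has no switch.*

*Proof.* In a switch, $x\ne y$, $u\ne v$, and $u,v$ are orthogonal to $x,y$. By symmetry assume $u\ne0$. If $y=-x$, then $v=-u$ contradicts $\Gamma\cap-\Gamma=\emptyset$, and $v=0$ contradicts (W). So in that case $u,v$ are orthogonal elements of $\Sigma$, and we exchange the pairs $(x,y)$ and $(u,v)$.

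After a signed permutation we may now assume $(x,y,u)=(e_1,e_2,e_3)$ and $v\in\{e_4,-e_3,0\}$. Put $p=e_1-e_2$ and $q=e_2+e_3$. We have
$$e_1+e_3,\ e_2+v\in\Gamma,\qquad q,\ e_1+v\notin\Gamma.$$
By (W), the identities
$$p+(e_2+v)=e_1+v,\qquad -p+(e_1+e_3)=q,\qquad -q+(e_1+e_3)=p$$
show in turn that $p,-p,-q\notin\Gamma$. So $p$ and $q$ lie in $\mathcal B=\mathcal A\cap\langle e_1,e_2,e_3\rangle$.

*Case $v=e_4$.* The four roots of the switch form a bad square. The roots in their span form a system of type $A_3$, in which $\Gamma$ is closed by (W). Lemma 3 contradicts $3$-freeness.

*Case $v=-e_3$.* By (W), $e_1+e_2\in\Gamma$. The roots $e_3-e_1$, $e_3$ and $-e_3$ are not in $\Gamma$, since they would force $-p$, $q$ and $e_1-e_3$, respectively, into $\Gamma$. So $\mathcal B$ consists of the independent roots $p,q,e_1-e_3$ and $j\ge1$ of $e_1,e_2,e_3$. Thus $(N,T)=(3+j,\binom j2)$ is $(4,0)$, $(5,1)$ or $(6,3)$, contradicting (F2).

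*Case $v=0$.* Now $\mathcal B$ omits $e_2$ and $e_1+e_3$. The other seven elements of the $B_3$ arrangement have exactly five dependent triples:
$$\{p,\,e_1,\,e_1+e_2\},\qquad\{q,\,e_3,\,e_2-e_3\},$$
$$\{e_1-e_3,\,e_1,\,e_3\},\qquad\{e_1-e_3,\,p,\,e_2-e_3\},\qquad\{e_1-e_3,\,q,\,e_1+e_2\}.$$
Each of the seven lies in at least two triples. So $N=7$ gives $T=5$, and $N=6$ gives $T\le3$. By (F2), $N\le5$.

Condition (W) has three further consequences:

- $-e_3\notin\Gamma$, because $e_1+e_3\in\Gamma$ and $e_1\notin\Gamma$;
- $e_3-e_2\notin\Gamma$ and $-e_1-e_2\notin\Gamma$, because $e_2\in\Gamma$ and $q,-p\notin\Gamma$;
- $\Gamma$ contains at most one of $e_3,\,e_2-e_3$ and at most one of $-e_1,\,e_1+e_2$, because $q,-p\notin\Gamma$.

So $\mathcal B$ contains some $r\in\{e_3,\,e_2-e_3\}$ and at least one of $e_1,\,e_1+e_2$.

If $e_1\in\mathcal B$, then $\{p,q,r,e_1\}$ contains none of the five triples, and a fifth element completes at most one. If $e_1\notin\mathcal B$, then $-e_1\in\Gamma$, so $e_3,\,e_3-e_1\in\Gamma$ by (W), and $\mathcal B=\{e_1\pm e_2,\ e_2\pm e_3\}$ contains no triple. Both possibilities contradict (F2). ∎

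Call $\Gamma\subseteq R$ *threshold* if $\Gamma\cap-\Gamma=\emptyset$ and there is a function $d:\Sigma\to\mathbb R$ such that, for all $x,y\in\Sigma$ and $u\in\Sigma_0$,
$$x+u\in\Gamma\ \text{ and }\ y+u\in R\setminus\Gamma\quad\Longrightarrow\quad d(x)>d(y). \tag{5}$$
The next lemma adapts the usual degree argument for threshold graphs [CH]. The connection between those graphs and freeness goes back to [ER].

**Lemma 7.** *Under the hypotheses of Lemma 6, $\Gamma$ is threshold.*

*Proof.* Let $d(x)$ be the number of $v\in\Sigma_0$ with $x+v\in\Gamma$. Suppose $x+u\in\Gamma$ and $y+u\in R\setminus\Gamma$. Consider any $v$ with $y+v\in\Gamma$.

We have $v\ne-x$, since otherwise (W) would put $(y-x)+(x+u)=y+u$ in $\Gamma$. If $v=x$, the root $y+v$ is also counted by $d(x)$. For any other $v$, the vector $x+v$ is a root, and it lies in $\Gamma$ because there is no switch. This injects the roots counted by $d(y)$ into those counted by $d(x)$, and the image misses $x+u$. ∎

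**Proposition 8.** *If $\Gamma$ is threshold, then $\mathcal A=\mathcal A[\Gamma]$ is free.*

*Proof.* We use induction on $n$; the case $n\le2$ is (F1). Choose $x\in\Sigma$ with $d(x)$ maximal. By induction $\mathcal A\cap x^\perp$ is free. The other elements of $\mathcal A$ have the form $x+u$, and (5) gives:

> **(6)** If $x+u\in\mathcal A$, then $y+u\notin\Gamma$ for all $y\in\Sigma$.

Take two such elements $x+u$ and $x+v$. If $v\ne-u$, then $u-v$ is a root, and (6) shows that $\pm(u-v)\notin\Gamma$. (If $u$ or $v$ is $0$, then (6) says that $\Gamma$ has no short root.) If $v=-u$, the difference is $2u$. So (F3) finishes the proof unless there is a short root $z\in\Gamma$ with $x+z,\,x-z\in\mathcal A$.

Assume there is such a $z$. By (6), every long root of $\Gamma$ is orthogonal to $z$. If $y+u\in\Gamma$ is long, then $z+u\in R\setminus\Gamma$, so $d(y)>d(z)$. Since $z+0\in\Gamma$, (5) now forces $y\in\Gamma$. Thus both summands of every long root of $\Gamma$ lie in $\Gamma$. After changing signs of coordinates, we may therefore assume
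$$\Gamma\subseteq K=\{e_1,\dots,e_n\}\cup\{e_i+e_j:\ i<j\}.$$

Let $n=3$. If $\Gamma$ has no long root, then $\mathcal A\supseteq D_3$. Otherwise $\Gamma$ consists of $e_1,e_2,e_3$ and the one long root of $K$ orthogonal to $z$, so $\mathcal A$ is $D_3$ with one element removed. In both cases (F4) applies.

Let $n\ge4$. Every threshold set then has a $3$-free arrangement. Indeed, an irreducible rank-three system $R\cap U$ is either a coordinate $B_3$, covered by induction, or $A_3=\{y_i-y_j: i\neq j\}$ with $y_1,\dots,y_4\in\Sigma$ pairwise orthogonal. In the latter case the exception $\Gamma\cap U=\{y_1-y_2,\ y_3-y_4\}$ of (F4) cannot occur, since (5) would give $d(y_1)>d(y_3)>d(y_1)$.

Renumber so that $d(e_1)\ge\dots\ge d(e_n)$. Partially order $K$ by declaring that replacing an index by a smaller one moves a root up. By (5), $\Gamma$ is an upper set of $K$. Conversely, every upper set of $K$ is threshold, using the function $e_i\mapsto1/i$, $-e_i\mapsto0$.

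Choose a chain of upper sets from $K$ to $\emptyset$ that passes through $\Gamma$ and removes one root at a time. The corresponding arrangements are $3$-free, and they run from the Coxeter arrangement $A_{n-1}$ to the Coxeter arrangement $B_n$. By Lemma 2, $\mathcal A$ is free. ∎

## 6. Proof of Theorem 1

By (F1), a free arrangement is $k$-free for every $k$, and for the converse we may assume that $R$ is irreducible. Put $\Gamma=R^+\setminus S$.

- In types $D$ and $E$, $4$-freeness excludes bad cubes by Lemma 3, so $\mathcal A(S)$ is free by Proposition 5.
- In type $A$ there is no subsystem $D_4$, so every cube is a square. The same argument then needs only $3$-freeness.
- In types $B$ and $C$, $3$-freeness implies freeness by Lemma 7 and Proposition 8.
- Types $F_4$ and $G_2$ have ranks four and two, so there is nothing to prove.

Finally, the root system of a minimal non-free pattern is irreducible of rank at least three, by (F1). By what we have just proved, its rank is at most four, and is three in types $A$, $B$ and $C$. So it is $A_3$, $B_3$, $C_3$, $D_4$ or $F_4$. ∎

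Taking $S$ to be an inversion set gives the pattern avoidance criterion for free inversion arrangements [Sl, Corollary 2.4].
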